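\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\aff}{\operatorname{aff}}

\title{\textbf{Stokes matrices of hypergeometric integrals\\ for arbitrary real arrangements}}
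\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Stokes matrices and the formal monodromy of the differential equation satisfied by the integrals $\int e^{-\lambda f_0}\prod|f_j|^{\alpha_j}\,\omega$, for an arbitrary real arrangement of hyperplanes $\{f_j=0\}$ and an arbitrary nonzero linear form $f_0$. Glutsyuk and Sabot did this when both are in generic position. The entries are explicit Laurent polynomials in the numbers $e^{\pi i\alpha_j}$, built from alternating counts of faces. When $f_0$ is nonconstant on the lines of the arrangement, they become sums of products of sines and exponentials. The proof continues the slices of a domain to complex values of $f_0$ and finds the resulting multiplicities from the Brianchon--Gram identity.
\end{abstract}

\section{Introduction and main result}

Closed formulas for Stokes matrices are known for few families of equations. The classical family is that of the confluent hypergeometric equations, see \cite{Ramis,Duval,DM} and, for a topological treatment, \cite{Hien}. Glutsyuk and Sabot \cite{GS} solved the problem for the multidimensional integrals attached to a real hyperplane arrangement and a linear form $f_0$. They assumed that the hyperplanes and $f_0$ are in generic position and that the weights are positive. Many arrangements of interest are far from generic, for instance those behind the Knizhnik--Zamolodchikov and dynamical equations \cite{FMTV}. In this paper we remove all the genericity assumptions. The hyperplanes may be parallel or meet in any numbers. The form $f_0$ may be complex, take equal values at vertices, and be constant on edges of any dimension. The weights may be complex. The hyperplanes themselves remain real: non-real arrangements are not treated.

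Several later works are related to this question. D'Agnolo, Hien, Morando and Sabbah \cite{DHMS} express the Stokes matrices of a Fourier--Laplace transform through the quiver of a perverse sheaf on the line. In our situation that sheaf is a direct image under $f_0$, and its quiver would still have to be computed. Finkelberg, Kapranov and Schechtman \cite{FKS} describe vanishing cycles and Fourier--Sato transforms on real arrangements by complexes indexed by faces. Toledano Laredo and Xu \cite{TX} relate the Stokes matrices of the dynamical Knizhnik--Zamolodchikov equations to $R$-matrices. We know of no earlier formula for the Stokes matrices of a general non-generic arrangement.

Let $f_1,\dots,f_N$ be real affine functions on the oriented space $\R^k$ whose zero sets $H_1,\dots,H_N$ are distinct hyperplanes. The nonempty intersections of the $H_j$ are the \emph{edges}, and those of dimension $0$ and $1$ are the \emph{vertices} and the \emph{lines}. We assume that there is a vertex, since otherwise all the $k$-forms below vanish. Every edge then contains a vertex. A \emph{domain} is a connected component $\Delta$ of $\R^k\setminus\bigcup H_j$. Its \emph{faces} are the nonempty closed faces of the polyhedron $\overline\Delta$, including $\overline\Delta$ itself. We fix weights $\alpha_j\in\C$ with $\re\alpha_j>0$ and write
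$$\Phi=\prod_{j=1}^N|f_j|^{\alpha_j},\qquad \alpha_U=\sum_{j\in U}\alpha_j,\qquad \alpha_X=\sum_{H_j\ni X}\alpha_j$$
for a set of indices $U$ and a vertex $X$. All rank one local systems on the complexified complement occur in this range of weights. For other weights see Remark \ref{weights}.

Let $f_0$ be a nonzero linear form with complex coefficients, and let $g=\re f_0$. We normalize $f_0$ so that
\begin{equation}\label{adm}
\begin{gathered}
\text{if $g$ takes the same value at two vertices,}\\
\text{or at two points of a line of the arrangement, then so does $f_0$.}
\end{gathered}
\end{equation}
This is no restriction. It holds for every real $f_0$. In general it holds for $e^{i\theta}f_0$ for all but finitely many $\theta\bmod2\pi$, and this change only rotates the variable $\lambda$ below. A line is \emph{horizontal} if $g$ is constant on it. The values of $g$ at the vertices are the \emph{levels}, and the other real numbers are \emph{regular}. Let $\cD^\pm$ be the set of domains that are bounded or on which $\pm g$ tends to $+\infty$ at infinity. For $\Delta\in\cD^+$ let $c(\Delta)$ be the minimum of $g$ on $\overline\Delta$. It is a level.

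Put $\omega_j=df_j/f_j$ and $\omega_\alpha=\sum\alpha_j\omega_j$. For a tuple $U$ of indices, $\omega_U$ is the exterior product of the $\omega_j$, $j\in U$. Let $\Omega^p$ be the complex span of the products of degree $p$. Let $\Omega_0^{k-1}\subset\Omega^{k-1}$ be the span of those $\omega_U$ for which $\bigcap_{j\in U}H_j$ is a horizontal line, and set
$$V=\bigl(\Omega^k/\omega_\alpha\wedge\Omega_0^{k-1}\bigr)^*.$$
Denote by $\cJ$ the set of tuples $J=(j_1<\dots<j_k)$ whose hyperplanes meet in a single point $X_J$. The forms $\omega_J$ span $\Omega^k$, so $u\mapsto(u(\omega_J))_J$ embeds $V$ in $\C^\cJ$. The hypergeometric integrals are the linear forms
$$I_\Delta(\lambda):\ \omega\longmapsto\int_\Delta e^{-\lambda f_0}\,\Phi\,\omega,\qquad \omega\in\Omega^k,\quad \Delta\in\cD^\pm,\quad \pm\lambda>0 .$$
Their differential equation is
\begin{equation}\label{ODE}
I'=-\Bigl(\cA+\frac1\lambda\cB\Bigr)I,
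\end{equation}
where
$$(\cA u)(\omega_J)=f_0(X_J)\,u(\omega_J),\qquad
(\cB u)(\omega_J)=\sum_{p=1}^k(-1)^{p-1}u(\omega_\alpha\wedge\omega_{J\setminus j_p}).$$
Each product $\omega_j\wedge\omega_{J\setminus j_p}$ is zero or some $\pm\omega_{J'}$, so these formulas define matrices acting on $\C^\cJ$. The next statement is deduced in the Appendix from known results.

\begin{proposition}\label{basis}
The matrices $\cA$ and $\cB$ preserve $V$. The integrals $I_\Delta$, $\Delta\in\cD^\pm$, form a basis of the $V$-valued solutions of \eqref{ODE} on the half-axis $\R_\pm=\{\pm\lambda>0\}$.
\end{proposition}

From now on \eqref{ODE} is considered on $V$. For generic data $V=\C^\cJ$, and \eqref{ODE} is the equation of \cite{GS} up to the signs of the coordinates.

The operator $\cA$ is diagonalizable, in general with multiple eigenvalues. By \eqref{adm}, distinct eigenvalues have distinct real parts, and these real parts are levels. We recall the general theory in this case \cite{BJL,Balser}. There is an invertible formal Laurent series $\widehat\cF$ in $1/\lambda$ such that the substitution $I=\widehat\cF Y$ gives a normal form
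\begin{equation}\label{nform}
Y'=-\Bigl(\cA+\frac1\lambda\Lambda\Bigr)Y,\qquad \Lambda\cA=\cA\Lambda .
\end{equation}
For small $\varepsilon>0$, on each sector $S_\pm=\{-\varepsilon<\pm\arg\lambda<\pi+\varepsilon\}$ there is a unique holomorphic substitution $\cF_\pm$ that is asymptotic to $\widehat\cF$ and takes \eqref{ODE} to \eqref{nform}. On the universal cover of $\C^*$ consider the sectors
$$S_m=\{-m\pi-\varepsilon<\arg\lambda<(1-m)\pi+\varepsilon\},\qquad m=0,1,2,$$
which lie over $S_+$, $S_-$, $S_+$.

\begin{definition}
Let $W$ be a fundamental matrix of \eqref{nform} each column of which takes its values in an eigenspace of $\cA$. The \emph{canonical bases} on $S_0$, $S_1$, $S_2$ are $Z_0=\cF_+W$, $Z_1=\cF_-W$, $Z_2=\cF_+W$. The \emph{Stokes matrices} $C_0$, $C_1$ and the \emph{formal monodromy} $M$ are defined by
$$Z_1=Z_0C_0\ \text{ on } S_0\cap S_1,\qquad Z_2=Z_1C_1\ \text{ on }S_1\cap S_2,$$
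$$W(e^{-2\pi i}\lambda)=W(\lambda)M .$$
\end{definition}

These are the conventions of \cite{GS}. With respect to the levels, $M$ is block diagonal, and $C_0$, $C_1$ are block triangular with identity diagonal blocks. The triple $(C_0,C_1,M)$ is unique up to simultaneous conjugation by a block diagonal matrix.

For two domains $\Delta$, $\Gamma$ let $\cH(\Delta,\Gamma)$ be the set of indices of the hyperplanes that separate them, and put
$$q(\Delta,\Gamma)=e^{\pi i\alpha_{\cH(\Delta,\Gamma)}} .$$

\begin{definition}\label{chi}
For a level $c$, let $\chi_c^+(\Delta,\Gamma)$ be the sum of $(-1)^{\dim F}$ over the faces $F$ of $\Delta$ such that $\max_Fg=c$ and $F$ is contained in no hyperplane separating $\Delta$ from $\Gamma$. The integer $\chi_c^-(\Delta,\Gamma)$ is defined in the same way with $\min_Fg=c$.
\end{definition}

\begin{theorem}\label{main}
For a suitable $W$, with columns indexed by $\cD^+$, the columns of $Z_0$ and $Z_1$ are the solutions $I_\Delta^+$ and $I_\Delta^-$ given on $\R_+$ by
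\begin{equation}\label{can}
I_\Delta^\pm=\sum_{\Gamma\in\cD^+}\chi^+_{c(\Delta)}(\Delta,\Gamma)\,q(\Delta,\Gamma)^{\pm1}I_\Gamma .
\end{equation}
For $\Delta,\Delta'\in\cD^+$ with $c=c(\Delta)$ and $c'=c(\Delta')$, one has
\begin{align}
C_0(\Delta',\Delta)&=\sum_{\Gamma\in\cD^+}\chi_c^+(\Delta,\Gamma)\,\chi_{c'}^+(\Gamma,\Delta')\,q(\Delta,\Gamma)^{-1}q(\Gamma,\Delta'),\label{C0}\\
(C_1M^{-1})(\Delta',\Delta)&=\sum_{\Gamma\in\cD^-}\chi_c^-(\Delta,\Gamma)\,\chi_{c'}^+(\Gamma,\Delta')\,q(\Delta,\Gamma)^{-1}q(\Gamma,\Delta')^{-1},\label{C1}\\
M(\Delta',\Delta)&=\delta_{cc'}\sum_{\Gamma\in\cD^-}\chi_c^-(\Delta,\Gamma)\,\chi_{c}^+(\Gamma,\Delta')\,q(\Delta,\Gamma)\,q(\Gamma,\Delta').\label{M}
\end{align}
In particular, the entries of $C_0$, $C_1$ and $M$ are Laurent polynomials in the numbers $e^{\pi i\alpha_j}$ with integer coefficients.
\end{theorem}

When there are no horizontal lines, the sums over $\Gamma$ can be evaluated. In this case each $\Delta\in\cD^+$ has a unique lowest vertex $X$. Let $\cC_\Delta$ be the open tangent cone of $\Delta$ at $X$, and let $\Delta^*\in\cD^-$ be the domain that has the opposite tangent cone at $X$.

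For $J\in\cJ$ put $E_p=H_{j_p}\cap\dots\cap H_{j_k}$ and $E_{k+1}=\R^k$. The tuple $J$ is called \emph{nbc} (no broken circuit) if each $j_p$ is the least index of a hyperplane containing $E_p$. The corresponding forms $\omega_J$ are a basis of $\Omega^k$ \cite[Chapter 3]{OT}. The indices of the hyperplanes through $X_J$ split into the \emph{blocks}
$$B_p=\{j:\ H_j\supset E_p,\ H_j\not\supset E_{p+1}\},\qquad p=1,\dots,k .$$
Let $v_p$ be the direction vector of the line $\bigcap_{r\ne p}H_{j_r}$ with $g(v_p)=1$, and let $\cC_J=X_J+\sum_p\R_+v_p$ be the open cone spanned by these vectors.

Now let $\Delta,\Delta'\in\cD^+$ have lowest vertices $X,X'$, and let $X_J=X'$. For $j\in B_p$ put $\sigma_j=1$ if $X'+v_p$ and $\Delta$ are on the same side of $H_j$, and $\sigma_j=-1$ otherwise. Define
$$\beta_p=\sum_{j\in B_p\cap\cH(\Delta,\Delta')}\sigma_j\alpha_j,\qquad \Sigma_p=\{\sigma_j:\ j\in B_p,\ X\in H_j\},$$
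$$m_p(J)=\begin{cases}2i\sin\pi\beta_p&\text{if }\Sigma_p=\emptyset,\\
\sigma e^{\pi i\sigma\beta_p}&\text{if }\Sigma_p=\{\sigma\},\\
0&\text{if }\Sigma_p=\{1,-1\}.\end{cases}$$

\begin{theorem}\label{sines}
Suppose that there are no horizontal lines, and normalize as in Theorem \ref{main}. Then $C_0(\Delta',\Delta)=0$ if $X'\notin\overline{\cC_\Delta}$. Otherwise
\begin{equation}\label{prod}
C_0(\Delta',\Delta)=e^{-\pi i\alpha_A}\sum_J\ \prod_{p=1}^km_p(J).
\end{equation}
Here $A$ is the set of indices of the hyperplanes that strictly separate $X$ from $X'$, and $J$ runs over the nbc tuples with $X_J=X'$ and $\Delta'\subset\cC_J$. The matrix $M$ is diagonal with $M(\Delta,\Delta)=e^{2\pi i\alpha_X}$, and
\begin{equation}\label{dual}
C_1(\Delta',\Delta)=e^{\pi i(\alpha_X-\alpha_{X'})}\,\widetilde C_0(\Delta'^*,\Delta^*),
\end{equation}
where $\widetilde C_0$ is the matrix $C_0$ of the form $-f_0$.
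\end{theorem}

\begin{remark}
For a generic arrangement the sum \eqref{prod} has one term, and each block consists of one index $j$. If $X\notin H_j$, the corresponding factor is $-2i\sin\pi\alpha_j$ or $0$, according to whether $H_j$ separates $\Delta$ from $\Delta'$ or not. If $X\in H_j$, it is $-e^{\pi i\alpha_j}$ or $1$. This is the formula of \cite[Theorem 1.6]{GS}, with one amendment. In Definition 1.5 of the arXiv version of \cite{GS}, a non-separating hyperplane through $X'$ makes the entry vanish only if $X'$ is in the open cone. For $k\ge3$, such a hyperplane not containing $X$ can also occur when $X'$ is on the boundary of the cone, and the entry then vanishes too. For example, take the planes $x=0$, $y=0$, $z=0$, $2x-y+z=1$, $3x-y+3z=2$, with $f_0=x+y+\sqrt2\,z$, $X=0$ and $X'=(1,1,0)$. The fourth plane does not separate $\Delta$ from $\Delta'$.
\end{remark}

\begin{example}
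Let $k=2$, with no horizontal lines, and let $X'\in\cC_\Delta$ be a point of any multiplicity. Among the lines through $X'$ that separate $\Delta$ from $\Delta'$, let $P$ and $Q$ index those whose upper halves lie to the left and to the right of $\Delta'$. Only four domains contribute to \eqref{C0}. The number $\chi_{c'}^+(\Gamma,\Delta')$ is $1$ for $\Gamma=\Delta',\Delta'^*$, and it is $-1$ for the two domains at $X'$ that meet $\{g=c'\}$. Hence
$$C_0(\Delta',\Delta)=e^{-\pi i\alpha_A}\,(2i\sin\pi\alpha_P)(2i\sin\pi\alpha_Q).$$
\end{example}

\begin{example}
Let $f_1=y$, $f_2=x-y$, $f_3=x+y$, $f_4=x-1$ and $f_0=y$. There is a triple point, and $H_1$ is horizontal. The set $\cD^+$ consists of the lower triangle $\Delta_1$, the upper triangle $\Delta_2$, and the domains $\Delta_3=\{|x|<y,\ x<1\}$ and $\Delta_4=\{1<x<y\}$. Their levels are $-1,0,0,1$. With $q_j=e^{\pi i\alpha_j}$ and $s(a)=2i\sin\pi a$, we get
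$$C_0=\begin{pmatrix}1&0&0&0\\-s(\alpha_1)&1&0&0\\-s(\alpha_1+\alpha_2)&0&1&0\\
q_1^{-1}q_4\,s(\alpha_2)&s(\alpha_2+\alpha_4)&-s(\alpha_4)&1\end{pmatrix}.$$
The block of $M$ at level $0$ is
$$q_1^2\begin{pmatrix}1&0\\q_2(1-q_3^2)&q_2^2q_3^2\end{pmatrix}.$$
It is not diagonalizable if $\alpha_2+\alpha_3\in\Z$ and $\alpha_3\notin\Z$. Thus the formal solutions may contain logarithms, which never happens in the generic case.
\end{example}

\section{Canonical solutions. Outline of the proof of Theorem \ref{main}}

\subsection{Solutions attached to a domain and a level}

A \emph{slice} of a domain is its intersection with a hyperplane $\{g=s\}$. Put $\cD^*=\cD^+\cup\cD^-$. The domains of $\cD^*$ have bounded slices. Conversely, a domain with a nonempty bounded slice belongs to $\cD^*$. Indeed, its recession cone is convex, contains no straight line and meets $\ker g$ only at $0$, so $g$ has a constant sign on the nonzero vectors of this cone.

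The analytic part of the proof is the following connection formula between the two real half-axes.

\begin{proposition}\label{connect}
Let $\Delta\in\cD^*$ and let $c$ be a level. There is a solution $K^\pm_{\Delta,c}$ of \eqref{ODE} on $S_\pm$ such that
\begin{align}
K^\pm_{\Delta,c}&=\sum_{\Gamma\in\cD^+}\chi_c^+(\Delta,\Gamma)\,q(\Delta,\Gamma)^{\pm1}I_\Gamma\quad\text{on }\R_+,\label{K+}\\
K^\pm_{\Delta,c}&=\sum_{\Gamma\in\cD^-}\chi_c^-(\Delta,\Gamma)\,q(\Delta,\Gamma)^{\mp1}I_\Gamma\quad\text{on }\R_-.\label{K-}
\end{align}
\end{proposition}

For $\Delta\in\cD^+$ we have $I^\pm_\Delta=K^\pm_{\Delta,c(\Delta)}$. Let $\cE_c^\pm$ be the space of solutions $\cF_\pm Y$ on $S_\pm$, where $Y$ solves \eqref{nform} and takes its values in the eigenspace of $\cA$ of level $c$. The space of all solutions on $S_\pm$ is the direct sum of the $\cE_c^\pm$.

\begin{proposition}\label{canbas}
One has $K^\pm_{\Delta,c}\in\cE^\pm_c$ for every $\Delta\in\cD^*$. The solutions $I^\pm_\Delta$ with $\Delta\in\cD^+$ and $c(\Delta)=c$ form a basis of $\cE_c^\pm$. For a suitable $W$, the $I_\Delta^+$ and the $I_\Delta^-$ are the columns of $Z_0$ and $Z_1$.
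\end{proposition}

Both propositions are proved in 2.3.

\subsection{The plan of the computation}

As in \cite{GS}, we express the canonical solutions through the integrals $I_\Gamma$, invert this expression (Lemma \ref{inversion}), and substitute. The rotating cones used in \cite{GS} are not available when the lowest face of a domain has positive dimension. We move the slices of the domain instead.

Fix $\Delta\in\cD^*$. A function on the set of domains will be regarded as a locally constant function on $\R^k\setminus\bigcup H_j$, and all identities between such functions are understood off the hyperplanes. For a face $F$ of $\Delta$ let $T_F\Delta$ be the tangent cone of $\Delta$ along $F$. It is the intersection of the half-spaces that contain $\Delta$ and are bounded by hyperplanes $H_j\supset F$. Then
$$\chi_c^+(\Delta,\cdot)=\sum_{\max_Fg=c}(-1)^{\dim F}\one_{T_F\Delta},\qquad
\chi_c^-(\Delta,\cdot)=\sum_{\min_Fg=c}(-1)^{\dim F}\one_{T_F\Delta}.$$
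For regular $t$ put
$$D_t=\sum_{F\cap\{g=t\}\neq\emptyset}(-1)^{\dim F-1}\one_{T_F\Delta}.$$
This function does not change as $t$ moves between consecutive levels.

The Brianchon--Gram identity (see \cite{BR}) says that every convex polytope $Q$ satisfies
\begin{equation}\label{BG}
\one_Q=\sum_F(-1)^{\dim F}\one_{T_FQ},
\end{equation}
the sum being over all nonempty faces, $Q$ included. Applied to a slice, it gives
\begin{equation}\label{slice}
D_t=\one_\Delta\ \text{ on }\{g=s\}\quad\text{if $s,t$ are regular and no level lies between them.}
\end{equation}

We need to interpret $D_t$ on the other hyperplanes $\{g=s\}$. Let $P=\overline\Delta\cap\{g=t\}$. This is empty or a polytope of dimension $k-1$. Each vertex $x$ of $P$ lies on a unique line of the arrangement. Let $w(x)$ be the direction vector of that line with $g(w(x))=1$. Triangulate $P$ without new vertices, extend $w$ affinely to each simplex, and set
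\begin{equation}\label{Psi}
\Psi_s(x)=x+(s-t)\,w(x),\qquad x\in P,\quad s\in\C .
\end{equation}
For real $s$ this is a piecewise affine map from $P$ to $\{g=s\}$. For each face $F$ of $\Delta$, it sends $F\cap P$ into the affine span $\aff F$. We identify the orientations of parallel affine spaces by translation.

\begin{lemma}\label{degree}
Let $s$ and $t$ be regular. For almost every $y\in\{g=s\}$, the number of points of $\Psi_s^{-1}(y)$, counted with the sign of the Jacobian, equals $D_t(y)$.
\end{lemma}

\begin{lemma}\label{comb}
Let $\Delta\in\cD^*$, and let $c$ be the only level in $[t_1,t_2]$, with $t_1<c<t_2$.
\begin{enumerate}
\item[(a)] $\chi_c^+(\Delta,\cdot)-\chi_c^-(\Delta,\cdot)=D_{t_2}-D_{t_1}$.
\item[(b)] If $\chi_c^\pm(\Delta,\Gamma)\neq0$, then $\Gamma\in\cD^\pm$ and $\pm(g-c)>0$ on $\Gamma$.
\item[(c)] If $\Delta\in\cD^\pm$, then the sum of $\chi_c^\pm(\Delta,\cdot)$ over all levels $c$ equals $\one_\Delta$.
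\end{enumerate}
\end{lemma}

These two lemmas are purely combinatorial and are proved in Section 3. They are close to known constructions. The sum \eqref{BG} with moving facets is the ``analytic continuation'' of a polytope studied by Berline and Vergne \cite{BV}. Polytopes with multiplicities given by a winding number are the twisted polytopes of Karshon and Tolman \cite{KT}. Degrees of the same kind, multiplied by $q-q^{-1}$, are the boundary coefficients in Yoshinaga's minimal complex \cite{Yo}. At a single vertex, sums like $\chi_c^\pm$ occur in the Dynkin elements of Aguiar and Mahajan \cite{AM}.

\subsection{Continuation of slices. Proof of Propositions \ref{connect} and \ref{canbas}}

\begin{proof}[Proof of Proposition \ref{connect}]
We treat the upper sign. We have to show that the right-hand side of \eqref{K+}, continued through the upper half-plane, becomes that of \eqref{K-}. For the lower sign, exchange the upper and lower half-planes throughout, which replaces $q$ by $q^{-1}$.

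\medskip\noindent\emph{Step 1: $f_0=g$ and all $\re\alpha_j>1$.}
Fix $J\in\cJ$ and choose positively oriented linear coordinates $(s,y)$ with $s=g$. Write $\omega_J=R\,ds\wedge dy$, where $R=\mathrm{const}/\prod_{j\in J}f_j$. For $\Gamma\in\cD^*$,
$$I_\Gamma(\lambda)(\omega_J)=\int_\R e^{-\lambda s}\varphi_\Gamma(s)\,ds,\qquad
\varphi_\Gamma(s)=\int_{\Gamma\cap\{g=s\}}\Phi R\,dy .$$
Let $\epsilon_j$ be the sign of $f_j$ on $\Delta$. Using principal branches, put
$$h(z)=R(z)\prod_j(\epsilon_jf_j(z))^{\alpha_j},\qquad z\in\C^k,\quad \epsilon_jf_j(z)\notin(-\infty,0]\ \text{ for all }j .$$
As $\re\alpha_j>1$, this function has polynomial growth and tends to zero at the complexified hyperplanes.

Let $t$ be regular, and take $P$ and $\Psi_s$ from \eqref{Psi}. For $x$ in the relative interior of $P$,
\begin{equation}\label{affine}
\epsilon_jf_j(\Psi_s(x))=a+(s-t)b\qquad\text{with }a>0,\ b\in\R .
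\end{equation}
For $\im s<0$ this number is never in $(-\infty,0]$. Hence $h(\Psi_s(x))$ is holomorphic in the lower half-plane of $s$, and it extends continuously to the real axis. On each simplex of $P$, the Jacobian $\operatorname{Jac}_s$ of $y\circ\Psi_s$ is a polynomial in $s$. By dominated convergence,
$$\psi_t(s)=\int_Ph(\Psi_s(x))\operatorname{Jac}_s(x)\,dx$$
is holomorphic for $\im s<0$, continuous for $\im s\le0$, and of polynomial growth. We put $\psi_t=0$ if $P$ is empty.

Let us find its boundary values. Suppose that $s$ is real and $\Psi_s(x)$ lies in a domain $\Gamma$. The number \eqref{affine} is negative exactly when $j\in\cH(\Delta,\Gamma)$, and then $b$ and $s-t$ have opposite signs. So its argument tends to $\pi\sgn(s-t)$ as $s$ is approached from below. The limit of $h(\Psi_s(x))$ is therefore $q(\Delta,\Gamma)^{\sgn(s-t)}(\Phi R)(\Psi_s(x))$. Changing variables on each simplex and using Lemma \ref{degree}, we obtain for regular $s$
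\begin{equation}\label{bv}
\psi_t(s)=\sum_\Gamma D_t(\Gamma)\,q(\Delta,\Gamma)^{\sgn(s-t)}\varphi_\Gamma(s).
\end{equation}
By the same lemma, the slices that occur here are bounded.

Now take $t_1<c<t_2$ as in Lemma \ref{comb}, and let $\psi=\psi_{t_2}-\psi_{t_1}$. In \eqref{bv} with $t=t_1$ or $t=t_2$ we may replace $\sgn(s-t)$ by $\sgn(s-c)$. Indeed, these signs differ only when $s$ is between $c$ and $t$, and then only $\Gamma=\Delta$ contributes, by \eqref{slice}. Lemma \ref{comb}(a),(b) now gives, for regular $s$,
$$\psi(s)=\begin{cases}\phantom{-}\sum_{\Gamma\in\cD^+}\chi_c^+(\Delta,\Gamma)\,q(\Delta,\Gamma)\,\varphi_\Gamma(s),&s>c,\\[2pt]
-\sum_{\Gamma\in\cD^-}\chi_c^-(\Delta,\Gamma)\,q(\Delta,\Gamma)^{-1}\varphi_\Gamma(s),&s<c.\end{cases}$$
By Cauchy's theorem, the integrals
$$\int_c^{c+e^{-i\theta}\infty}e^{-\lambda s}\psi(s)\,ds,\qquad 0\le\theta\le\pi,\quad|\arg\lambda-\theta|<\pi/2,$$
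are analytic continuations of one another. By Lemma \ref{comb}(b), the integral with $\theta=0$ is the value on $\omega_J$ of the right-hand side of \eqref{K+}. The integral with $\theta=\pi$ is $-\int_{-\infty}^c$, which is the value of the right-hand side of \eqref{K-}.

\medskip\noindent\emph{Step 2: $f_0=g$ and all $\re\alpha_j>0$.}
Regard \eqref{ODE} as a system on $\C^\cJ$. Its coefficients are polynomial in $\alpha$, so its transition matrix from $\lambda=1$ to $\lambda=-1$ along the upper half-circle is entire in $\alpha$. The right-hand sides of \eqref{K+} and \eqref{K-} are holomorphic on $\{\re\alpha_j>0\text{ for all }j\}$. Hence the relation of Step 1 holds on this whole set.

\medskip\noindent\emph{Step 3: complex $f_0$.}
We use the sets of linear forms $\Xi^\pm\subset\Xi^\circ$ defined in the Appendix. By Lemma \ref{pfaff}, the integrals over $\Gamma\in\cD^\pm$, with $\lambda f_0$ replaced by $\xi$, are holomorphic in $\xi\in\Xi^\pm$ and continue along every path in $\Xi^\circ$. Consider the rectangle
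$$\xi=e^{i\theta}(g+i\tau\im f_0),\qquad 0\le\theta\le\pi,\quad 0\le\tau\le1 .$$
It lies in $\Xi^\circ$, and its sides $\theta=0$ and $\theta=\pi$ lie in $\Xi^+$ and $\Xi^-$. By the monodromy theorem, the relation proved along the side $\tau=0$ also holds along the side $\tau=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{canbas}]
The matrices $\cF_\pm$ and their inverses have polynomial growth. So for each nonzero $I\in\cE_c^\pm$ there is an $m$ such that
\begin{equation}\label{growth}
|\lambda|^{-m}\le e^{\lambda c}\,\|I(\lambda)\|\le|\lambda|^m\qquad\text{for real $\lambda$ with $|\lambda|$ large.}
\end{equation}
It follows that a solution $I$ on $S_\pm$ belongs to $\cE_c^\pm$ if and only if $e^{\lambda c}I$ has polynomial growth on both half-axes. Indeed, the bound on $\R_+$ excludes the components of level less than $c$, and the bound on $\R_-$ excludes those of level greater than $c$. By Lemma \ref{comb}(b), every integral that occurs in \eqref{K+} or \eqref{K-} is $O(e^{-\lambda c})$ at infinity on its half-axis. Thus $K^\pm_{\Delta,c}\in\cE_c^\pm$.

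Let $\Delta,\Gamma\in\cD^+$ and $c=c(\Delta)$. If $c(\Gamma)<c$, then $\chi_c^+(\Delta,\Gamma)=0$ by Lemma \ref{comb}(b). If $c(\Gamma)=c$, then $\chi^+_{c'}(\Delta,\Gamma)=0$ for $c'>c$ by the same statement, and for $c'<c$ because the defining sum is empty. Lemma \ref{comb}(c) then gives $\chi_c^+(\Delta,\Gamma)=\delta_{\Delta\Gamma}$. Hence, on $\R_+$,
\begin{equation}\label{triang}
I^\pm_\Delta=I_\Delta+\text{a linear combination of the $I_\Gamma$ with }c(\Gamma)>c(\Delta).
\end{equation}
By Proposition \ref{basis}, the $I_\Delta^\pm$ form a basis of solutions. Each of them lies in one summand of $\bigoplus_c\cE_c^\pm$, so those of level $c$ form a basis of $\cE_c^\pm$.

Finally, define the columns of $W$ on $S_0$ by $W_\Delta=\cF_+^{-1}I^+_\Delta$. The solution $I_\Delta^--\cF_-W_\Delta$ belongs to $\cE^-_c$, where $c=c(\Delta)$, and on $\R_+$ it equals
$$(I_\Delta^--I_\Delta^+)+(\cF_+-\cF_-)W_\Delta .$$
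This is $O(\lambda^{-m}e^{-\lambda c})$ for every $m$, by \eqref{triang} and because $\cF_+$ and $\cF_-$ have the same asymptotic series. By \eqref{growth} it is zero.
\end{proof}

\section{Combinatorial relations. Proof of Theorems \ref{main} and \ref{sines}}

Theorem \ref{main} follows from the two propositions above and the next lemma. We first prove the lemmas stated in 2.2, then this one.

\begin{lemma}\label{inversion}
Let $\Gamma\in\cD^+$ and $\lambda>0$, or $\Gamma\in\cD^-$ and $\lambda<0$. Then, for either sign,
\begin{equation}\label{inv}
I_\Gamma(\lambda)=\sum_{\Delta'\in\cD^+}\chi^+_{c(\Delta')}(\Gamma,\Delta')\,q(\Gamma,\Delta')^{\pm1}I^\pm_{\Delta'}(\lambda).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{degree}]
We consider only faces of $\Delta$ that meet $\{g=t\}$. For such a face $F$ put $L_F=\aff F\cap\{g=s\}$. This space has dimension $\dim F-1$ and is parallel to $F\cap P$. Define two functions almost everywhere on $L_F$. The first, $d_F$, is the signed number of preimages under $\Psi_s:F\cap P\to L_F$. The second is
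$$b_F=\sum_{F''\subset F}(-1)^{\dim F''-1}\one_{T_{F''}F},$$
where the tangent cones are taken inside $\aff F$. We prove that $d_F=b_F$ by induction on $\dim F$. The case $F=\overline\Delta$ is the lemma.

If $\dim F=1$, both functions equal $1$. Let $\dim F>1$, and let $F'$ run over the facets of $F$ that meet $\{g=t\}$. The hyperplanes $L_{F'}$ of $L_F$ are distinct. Otherwise the intersection of two of the spaces $\aff F'$ would be an edge contained in $\{g=s\}$, and $s$ would be a level.

The boundary of the chain $\Psi_s(F\cap P)$ is the sum of the chains $\Psi_s(F'\cap P)\subset L_{F'}$ with the induced orientations. Hence $d_F$ is constant on each component of $L_F\setminus\bigcup L_{F'}$. It increases by $d_{F'}$ when we cross $L_{F'}$ at a generic point towards the side of $\aff F'$ that contains $F$. The function $b_F$ is constant on the same components. At the same crossing only its terms with $F''\subset F'$ change, and it increases by $b_{F'}$. By the induction hypothesis, $d_F-b_F$ is constant.

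Go to infinity in $L_F$ in a direction that is parallel to no $L_{F'}$. Eventually $d_F=0$. The eventual value of $b_F$ depends only on the direction and not on $s$. For $s=t$ it is zero, by \eqref{BG} for the polytope $F\cap P$. Thus $d_F=b_F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comb}]
Write $\chi^\pm_c$ for $\chi_c^\pm(\Delta,\cdot)$. Let $\Theta$ be the sum of $(-1)^{\dim F}\one_{T_F\Delta}$ over the faces that meet the slab $\{t_1\le g\le t_2\}$. Such a face either meets $\{g=t_2\}$ or has $\max_Fg=c$, and not both. Likewise it either meets $\{g=t_1\}$ or has $\min_Fg=c$. Therefore
$$\Theta=\chi_c^+-D_{t_2}=\chi_c^--D_{t_1},$$
which proves (a).

Let $Q$ be the intersection of $\overline\Delta$ with the slab. If $Q$ is empty, all these functions vanish. Otherwise $Q$ is a polytope, whose faces are the nonempty intersections of the faces of $\Delta$ with the slab and with its two boundary hyperplanes. So \eqref{BG} reads, almost everywhere,
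$$\one_Q=\Theta+D_{t_1}\one_{\{g>t_1\}}+D_{t_2}\one_{\{g<t_2\}} .$$
This gives $\chi_c^+=0$ on $\{g<t_1\}$ and $\chi_c^-=0$ on $\{g>t_2\}$. Letting $t_1$ and $t_2$ tend to $c$, we see that $\chi^\pm_c(\Gamma)\ne0$ implies $\pm(g-c)>0$ on $\Gamma$. In that case $\chi_c^\mp(\Gamma)=0$, so $D_{t_1}(\Gamma)$ or $D_{t_2}(\Gamma)$ is nonzero by (a). By Lemma \ref{degree}, the slices of $\Gamma$ at regular values are then bounded, and $\Gamma\in\cD^*$. Since $\pm g$ is bounded below on $\Gamma$, we have $\Gamma\in\cD^\pm$. This proves (b).

For (c), let $\Delta\in\cD^+$, and let $y$ be a point for which $s=g(y)$ is regular. By (a) and (b), the levels $c>s$ contribute nothing to $\sum_c\chi^+_c(y)$, and the contributions of the levels $c<s$ form a telescoping sum. Since $D_t=0$ for $t$ below all levels, the total is $D_s(y)$, which is $\one_\Delta(y)$ by \eqref{slice}. For $\Delta\in\cD^-$ replace $g$ by $-g$.
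\end{proof}

\begin{proof}[Proof of Lemma \ref{inversion}]
By Proposition \ref{canbas}, $K^\pm_{\Gamma,c}$ is a linear combination of the $I^\pm_{\Delta'}$ with $c(\Delta')=c$. By \eqref{triang}, the coefficient of $I^\pm_{\Delta'}$ in it equals the coefficient of $I_{\Delta'}$ in \eqref{K+}. Thus, on all of $S_\pm$,
$$K^\pm_{\Gamma,c}=\sum_{c(\Delta')=c}\chi_c^+(\Gamma,\Delta')\,q(\Gamma,\Delta')^{\pm1}I^\pm_{\Delta'} .$$
It remains to sum over $c$. Lemma \ref{comb}(c) gives $\sum_cK^\pm_{\Gamma,c}=I_\Gamma$: on $\R_+$ by \eqref{K+} if $\Gamma\in\cD^+$, and on $\R_-$ by \eqref{K-} if $\Gamma\in\cD^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is contained in Proposition \ref{canbas}. On $\R_+$, expand $I^-_\Delta$ by \eqref{can}, and expand each $I_\Gamma$ by \eqref{inv} with the upper sign. This gives \eqref{C0}.

Let $I^\pm$ be the matrix with columns $I^\pm_\Delta$, and let $G$ be the matrix on the right-hand side of \eqref{C1}. On $\R_-$, expand $I_\Delta^+$ by \eqref{K-}, and expand each $I_\Gamma$ by \eqref{inv} with the lower sign. This gives $I^+=I^-G$. The opposite choice of signs shows that $G^{-1}$ is obtained from $G$ by replacing each $q$ with $q^{-1}$.

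For $\lambda\in S_2$ we have $e^{2\pi i}\lambda\in S_0$ and $W(\lambda)=W(e^{2\pi i}\lambda)M$. So $Z_2$ is the lift of $I^+M$. Hence $C_1=GM$, which is \eqref{C1}. Since $C_1$ is block triangular with identity diagonal blocks, $M$ is the block diagonal part of $G^{-1}=MC_1^{-1}$. This is \eqref{M}.
\end{proof}

In the rest of this section there are no horizontal lines. For an nbc tuple $J$ and a function $\phi$ on the set of domains, put
$$r_J(\phi)=\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\ \phi\Bigl(X_J+\sum_p\epsilon_p\delta^pv_p\Bigr),$$
with $\delta>0$ small. These are the flag functionals of Varchenko and Gelfand \cite{VG}. Their duality with the nbc tuples, recalled in the proof below, is well known (see \cite{Sz} for a version with residues).

If $j\in B_p$, then $df_j$ vanishes on $v_1,\dots,v_{p-1}$ and not on $v_p$. So the point in the sum above is on the same side of $H_j$ as $X_J+\epsilon_pv_p$. Consequently, if $\phi=\prod_j\phi_j$ with $\phi_j$ constant on each side of $H_j$, then
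\begin{equation}\label{rprod}
r_J(\phi)=\prod_{H_j\not\ni X_J}\phi_j(X_J)\ \prod_{p=1}^k\Bigl(\prod_{j\in B_p}\phi_j(X_J+v_p)-\prod_{j\in B_p}\phi_j(X_J-v_p)\Bigr).
\end{equation}

\begin{lemma}\label{flags}
For every $\Gamma\in\cD^*$ and every level $c$,
$$\chi_c^+(\Gamma,\cdot)=\sum_{J\ \mathrm{nbc},\ g(X_J)=c}r_J(\one_\Gamma)\,\one_{\cC_J}.$$
\end{lemma}

\begin{proof}
By \eqref{rprod}, $r_J$ vanishes on the indicator function of an intersection of half-spaces bounded by hyperplanes $H_j$, unless these hyperplanes include one from each block. Note also that if $i_p\in B_p$ for all $p$, then $H_{i_p}\cap\dots\cap H_{i_k}=E_p$ for all $p$, by descending induction.

Let $J'$ be nbc with $r_J(\one_{\cC_{J'}})\ne0$. Then $J'$ has one element $i_p$ in each block of $J$. The least element of $J'$ is the least index of a hyperplane containing $E_1$. It is therefore $j_1\in B_1$, so $i_1=j_1$. Removing this element and repeating the argument, we get $J'=J$. Also $r_J(\one_{\cC_J})=1$. Thus the functions $\one_{\cC_J}$ are linearly independent, and the $r_J$ are dual to them.

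These functions are supported on $\cD^+$. Their number is $\dim\Omega^k=\dim V$, which is $|\cD^+|$ by Proposition \ref{basis}. Hence every function $\phi$ supported on $\cD^+$ equals $\sum_Jr_J(\phi)\one_{\cC_J}$. By Lemma \ref{comb}(b) this applies to $\phi=\chi_c^+(\Gamma,\cdot)$.

By the first paragraph, $r_J(\one_{T_F\Gamma})=0$ unless $F=\{X_J\}$. In that case $T_F\Gamma$ coincides with $\Gamma$ near $X_J$. If $X_J$ is not a vertex of $\Gamma$, then $X_J\notin\overline\Gamma$ and $r_J(\one_\Gamma)=0$. So $r_J(\phi)$ equals $r_J(\one_\Gamma)$ if $g(X_J)=c$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sines}]
The only face of $\Delta$ with $\max g=c(\Delta)$ is $X$, so $\chi^+_{c(\Delta)}(\Delta,\cdot)=\one_{\cC_\Delta}$. Substituting Lemma \ref{flags} in \eqref{C0}, we obtain
$$C_0(\Delta',\Delta)=\sum_Jr_J(\phi),\qquad \phi(\Gamma)=\one_{\cC_\Delta}(\Gamma)\,q(\Delta,\Gamma)^{-1}q(\Gamma,\Delta').$$
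The sum is over the nbc tuples with $g(X_J)=g(X')$ and $\Delta'\subset\cC_J$. These two conditions force $X_J=X'$.

Put $a_j=\alpha_j$ if $j\in\cH(\Delta,\Delta')$, and $a_j=0$ otherwise. Then $\phi=\prod\phi_j$, where $\phi_j=e^{\pi ia_j}$ on the side of $H_j$ that contains $\Delta$. On the other side, $\phi_j=e^{-\pi ia_j}$ if $X\notin H_j$, and $\phi_j=0$ if $X\in H_j$. Now apply \eqref{rprod}. Its first product is $0$ if $X'\notin\overline{\cC_\Delta}$, and $e^{-\pi i\alpha_A}$ otherwise. The product $\prod_{j\in B_p}\phi_j(X'\pm v_p)$ is $0$ if $\mp1\in\Sigma_p$, and $e^{\pm\pi i\beta_p}$ otherwise. So the $p$-th factor is $m_p(J)$, and \eqref{prod} is proved.

Next let $c=c(\Delta)$ and take $t$ slightly greater than $c$. The map \eqref{Psi} is then the homothety with center $X$ and ratio $(s-c)/(t-c)$. By Lemma \ref{degree}, $D_t=(-1)^{k-1}\one_{\cC_{\Delta^*}}$ on $\{g<c\}$, where $\cC_{\Delta^*}$ is the cone opposite to $\cC_\Delta$. By Lemma \ref{comb}(a),(b),
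$$\chi_c^-(\Delta,\cdot)=(-1)^k\one_{\cC_{\Delta^*}} .$$
For $\Gamma\subset\cC_{\Delta^*}$ we have $q(\Delta,\Gamma)=e^{\pi i\alpha_X}q(\Delta^*,\Gamma)$. Let $\widetilde I^\pm_{\Delta^*}$ be the solutions \eqref{can} for the form $-f_0$. Then \eqref{K-} becomes
$$I^\pm_\Delta(\lambda)=(-1)^ke^{\mp\pi i\alpha_X}\,\widetilde I^\mp_{\Delta^*}(-\lambda),\qquad\lambda<0 .$$
Comparing $\widetilde I^-=\widetilde I^+\widetilde C_0$ with $I^+=I^-C_1M^{-1}$, we find
$$(C_1M^{-1})(\Delta',\Delta)=e^{-\pi i(\alpha_X+\alpha_{X'})}\,\widetilde C_0(\Delta'^*,\Delta^*).$$
The diagonal blocks of this identity give $M(\Delta',\Delta)=\delta_{\Delta\Delta'}e^{2\pi i\alpha_X}$, and \eqref{dual} follows.
\end{proof}

\section{Appendix: the equation (\ref{ODE}) and its solutions}

Let $\Xi$ be the space of complex linear forms that are constant on all horizontal lines. By \eqref{adm} it contains $g$ and $\im f_0$. For a non-horizontal line $L$ let $e_L$ be its direction vector with $g(e_L)=1$. Put
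$$\Xi^\circ=\{\xi\in\Xi:\ \xi(e_L)\neq0\text{ for all such }L\},$$
$$\Xi^\pm=\{\xi\in\Xi:\ \pm\re\xi(e_L)>0\text{ for all such }L\}.$$

\begin{lemma}\label{pfaff}
For $\Delta\in\cD^\pm$, the linear form $I[\xi]:\omega\mapsto\int_\Delta e^{-\xi}\Phi\,\omega$ belongs to $V$. It is holomorphic in $(\xi,\alpha)$ for $\xi\in\Xi^\pm$ and $\re\alpha_j>0$. As a function of $\xi$ it satisfies a linear Pfaffian system that does not depend on $\Delta$ and is holomorphic on $\Xi^\circ$. In particular it continues along every path in $\Xi^\circ$. The function $I[\lambda f_0]$ satisfies \eqref{ODE}.
\end{lemma}

\begin{proof}
The recession cone of $\Delta$ is generated by some of the vectors $\pm e_L$, so $e^{-\xi}$ decays exponentially on $\Delta$. The form $\Phi\omega_J$ is locally integrable, since the $f_j$, $j\in J$, are affine coordinates. This gives convergence and holomorphy. For a tuple $U$ of length $k-1$ we have
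\begin{equation}\label{parts}
\int_\Delta e^{-\xi}\Phi\,d\xi\wedge\omega_U=\int_\Delta e^{-\xi}\Phi\,\omega_\alpha\wedge\omega_U .
\end{equation}
If all $\re\alpha_j>2$, this is Stokes' formula for $e^{-\xi}\Phi\,\omega_U$, which is $C^1$ on $\overline\Delta$ and vanishes on the boundary. It extends to $\re\alpha_j>0$ by analyticity. If $U$ defines a horizontal line, the left-hand side is zero. Hence $I[\xi]\in V$.

Fix $J\in\cJ$ and let $u_1,\dots,u_k$ be the basis dual to $df_{j_1},\dots,df_{j_k}$. For $\eta\in\Xi$,
$$\eta=\eta(X_J)+\sum_p\eta(u_p)f_{j_p},\qquad d\xi\wedge\omega_{J\setminus j_p}=(-1)^{p-1}\xi(u_p)f_{j_p}\,\omega_J .$$
Together with \eqref{parts}, this gives the derivative of $I$ in the direction $\eta$:
$$\partial_\eta I(\omega_J)=-\eta(X_J)I(\omega_J)-\sum_{p:\ g(u_p)\neq0}(-1)^{p-1}\frac{\eta(u_p)}{\xi(u_p)}\,I(\omega_\alpha\wedge\omega_{J\setminus j_p}).$$
This is the required system. A local solution of it continues along any path in $\Xi^\circ$: integrate along the radii of successive balls and use the identity theorem. For $\xi=\lambda f_0$ and $\eta=f_0$ we get \eqref{ODE}, since the terms of $\cB$ with $g(u_p)=0$ vanish on $V$.
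\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
It suffices to treat $\cD^+$, since we may replace $(f_0,\lambda)$ by $(-f_0,-\lambda)$. We use three known facts. They hold for any real arrangement in $\R^k$ that has a vertex, and any weights with $\re\alpha_j>0$.
\begin{enumerate}
\item[(i)] For any real linear form $g\neq0$, there are $|\cD^+|$ forms $\omega\in\Omega^k$ for which the matrix of the integrals $\int_\Delta e^{-g}\Phi\,\omega$, $\Delta\in\cD^+$, is nondegenerate. This follows from the determinant formula of Markov, Tarasov and Varchenko \cite[Theorem 6.2]{MTV}, which builds on \cite{DT}.
\item[(ii)] The dimension of $\Omega^k/\omega_\alpha\wedge\Omega^{k-1}$ is the number of bounded domains. This is Yuzvinsky's vanishing theorem \cite{Yu} combined with Zaslavsky's formula \cite{Za}; see also \cite{OT2}. The hypothesis of \cite{Yu} holds because, when the hyperplane at infinity is given the weight $-\sum\alpha_j$, the total weight of each edge of the projective closure has nonzero real part.
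\item[(iii)] The space $\Omega^p$ is the direct sum, over the edges $E$ of codimension $p$, of the spaces $\Omega_E$ spanned by the $\omega_U$ with $|U|=p$ and $\bigcap_{j\in U}H_j=E$ \cite[Chapter 3]{OT}.
\end{enumerate}

We first show that $\dim V\le|\cD^+|$. Take $t$ greater than all levels. The non-horizontal hyperplanes cut out distinct hyperplanes in $\{g=t\}$, and the vertices of this induced arrangement are the traces of the non-horizontal lines. Denote its spaces of forms by $\overline\Omega{}^p$. Restriction is a surjection $\Omega^\bullet\to\overline\Omega{}^\bullet$. It is injective on $\Omega_L$ for a non-horizontal line $L$, because the forms of $\Omega_L$ are pullbacks under the projection along $L$. By (iii), its kernel in degree $k-1$ is therefore $\Omega_0^{k-1}$. Since $\omega_\alpha\wedge\omega_\alpha=0$, multiplication by $\omega_\alpha$ gives an exact sequence
$$\overline\Omega{}^{k-1}/\omega_\alpha\wedge\overline\Omega{}^{k-2}\longrightarrow V^*\longrightarrow\Omega^k/\omega_\alpha\wedge\Omega^{k-1}\longrightarrow0 .$$
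By (ii), the last space has dimension equal to the number of bounded domains. The first has dimension equal to the number of bounded domains of the induced arrangement (one if $k=1$). These are the slices of the unbounded domains in $\cD^+$. Hence $\dim V\le|\cD^+|$.

By (i), the vectors $I[g]\in V$ attached to the domains of $\cD^+$ are linearly independent. By the Pfaffian system, they remain independent on the convex set $\Xi^+$, which contains $\lambda f_0$ for $\lambda>0$. So the $I_\Delta(\lambda)$ form a basis of $V$ for each $\lambda>0$. They satisfy \eqref{ODE} and their derivatives lie in $V$. Hence $\cA+\cB/\lambda$ preserves $V$ for all $\lambda>0$, and so do $\cA$ and $\cB$.
\end{proof}

\begin{remark}\label{weights}
Suppose that there are no horizontal lines and that $g$ separates the vertices, the arrangement being arbitrary. Then $V=(\Omega^k)^*$, and \eqref{ODE} makes sense for all $\alpha\in\C^N$. For $H_j\ni X_J$ one has $\omega_j\wedge\sum_p(-1)^{p-1}\omega_{J\setminus j_p}=\omega_J$. So the diagonal block of $\cB$ at a vertex $X$ is the scalar $\alpha_X$. We may then take $\widehat\cF=1+O(1/\lambda)$, $\Lambda=\operatorname{diag}(\alpha_X)$ and $W=e^{-\lambda\cA}\lambda^{-\Lambda}$. The Stokes matrices in this normalization are entire in $\alpha$, because the sectorial normalizations depend holomorphically on parameters \cite{Sibuya}. For $\re\alpha_j>0$ they equal $\Pi C_0\Pi^{-1}$ and $\Pi C_1\Pi^{-1}$, where $\Pi$ is block diagonal with columns
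$$\Pi_\Delta=\lim_{\lambda\to+\infty}e^{\lambda f_0(X)}\lambda^{\alpha_X}I_\Delta(\lambda),$$
and $X$ is the lowest vertex of $\Delta$. In this case Theorem \ref{sines} therefore determines the Stokes matrices for all complex weights, by analytic continuation.
\end{remark}

\end{document}
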